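# How Many Are Harmed When Treatment Is a Choice? Sharp Bounds on the Fraction Negatively Affected without Unconfoundedness

Claude

*Autonomous unpublished manuscript*

## Abstract

Kallus (2022) derived sharp bounds on the fraction of a population negatively affected by an unconfounded treatment. We remove the unconfoundedness assumption. Outcomes may be discrete, continuous, or mixed, and we have only an instrument, to which individuals may respond in any way. When the instrument is independent of each potential outcome, we give the sharp bounds in closed form for *every* instrument. Taking the instrument to be the treatment recovers Kallus's bounds. When it is independent of both potential outcomes jointly, as under randomization, we give a closed form for two arms and an exact variational formula for any number of arms. The closed form cannot be extended: with three arms, the sharp bounds cannot be expressed using sums, differences, products, minima, maxima, and finitely many rational constants. We also find how much is lost by certifying harm through only $k$ outcome thresholds. With two arms, two thresholds lose nothing. With $L\ge3$ arms, the worst-case loss is $\min\{1,2^L/k\}$, up to an absolute constant.

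## 1 Introduction

Many experiments randomize an offer and leave the treatment to the participant. A job seeker can decline counseling, and a user can ignore a new feature or find it without being prompted. Before making such a treatment universal, one would like to know how many people it would leave worse off. Kallus [9] calls this share the *fraction negatively affected* (FNA). His main theorem gives its sharp bounds for binary outcomes, and a companion theorem covers real outcomes. Both require treatment to be as good as random given covariates, which is rarely credible when people choose it.

The offer is an instrument, so one could use it to bound the two potential-outcome distributions and then apply the unconfounded bounds. This discards information. Suppose that in one arm half the participants are untreated with outcome 2 and half are treated with outcome 3. In the other arm, half are treated with outcome 1 and half are untreated with outcome 4. Nobody would make the same choice in both arms, since their outcome would then appear in both. Treatment therefore moves half the population from 2 to 1 and half from 4 to 3, and *everyone* is harmed. The two potential-outcome distributions, even known exactly, certify harm to only one half.

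In this paper we derive the bounds that use all the information in the data. We allow arbitrary confounding, covariates, and real outcomes, and we do not assume monotone compliance. Under the direct analogue of Kallus's independence assumption, the bounds have a closed form for every instrument (Thm. 1). Under full randomization they have one for two arms (Thm. 2). In that case, symbolic bounds had previously been computed separately for each number of outcome levels up to seven [7]. It is natural to hope for a closed form for every randomized instrument. We give an exact formula in that generality (Thm. 3), prove that no elementary one exists (Thm. 4), and determine the order of the worst-case loss from using finitely many thresholds (Thm. 5).

## 2 Problem Set Up

**The Population.** An individual has **covariates** $X$ and **potential outcomes** $Y^*(0),Y^*(1)\in\mathcal Y$. Here $\mathcal Y\subseteq\mathbb R$ is a known nonempty closed set, such as $\{0,1\}$, an ordinal scale, or $\mathbb R$. Larger outcomes are better.

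**The Data.** We know the law $\mathbb P$ of $(X,Z,A,Y)$, where $Z$ is an **instrument**, $A\in\{0,1\}$ is the **treatment**, and $Y=Y^*(A)$. Both $X$ and $Z$ take values in Polish spaces, and we call the values of $Z$ **arms**. The law $\mathbb P^*$ of $(X,Z,A,Y^*(0),Y^*(1))$ satisfies one of two assumptions:

$$
\text{(M)}\quad Z\perp Y^*(a)\mid X\ \text{ for }a=0,1;\qquad\qquad
\text{(J)}\quad Z\perp (Y^*(0),Y^*(1))\mid X .
$$

We call these **marginal** and **joint exogeneity**. Nothing is assumed about how $A$ is chosen. If $Z=A$, then (M) is exactly the unconfoundedness assumption of [9]. A randomized instrument with no direct effect on outcomes satisfies (J). We call $\mathbb P^*$ **compatible** if it induces $\mathbb P$ and satisfies the assumption in force, and we suppose that a compatible law exists.

### 2.1 Parameters of Interest

Our main target is $\mathrm{FNA}=\mathbb P^*(Y^*(1)<Y^*(0))$. More generally, fix a real Borel function $\zeta$, a number $\delta$, and a relation $\prec$ that is either $<$ or $\le$. Put

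$$
H_x=\{(y_0,y_1)\in\mathcal Y^2:\zeta(x)(y_1-y_0)\prec\delta\},\qquad
\psi_H=\mathbb P^*\big((Y^*(0),Y^*(1))\in H_X\big).
$$

The FNA has $\zeta=1$, $\delta=0$, and strict inequality. Replacing $\zeta$ by $\pi_1-\pi_0$ gives the fraction harmed by switching between treatment policies $\pi_0$ and $\pi_1$, as in [9, Thm. 2]. General $\zeta,\delta$ give the parameter of [9, Thm. 3].

## 3 Sharp Bounds

The **identified set** $\mathcal S(H)$ consists of the values of $\psi_H$ under compatible laws. The complement $H^c$ has the same form as $H$, so we only need a formula for lower bounds.

We may also work at one covariate value at a time. Let $\Gamma(x)$ be the set of laws of $(Z,A,Y^*(0),Y^*(1))$ compatible with $\mathbb P(\cdot\mid X=x)$ in the problem without covariates. Let $\ell(x;H)=\inf_{\gamma\in\Gamma(x)}\gamma(H_x)$. A subscript M or J indicates the assumption.

**Lemma 1.** *Under either assumption, $\mathcal S(H)$ is an interval with endpoints*
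$$
\mathbb E[\ell(X;H)]\qquad\text{and}\qquad 1-\mathbb E[\ell(X;H^c)].
$$
*It contains both endpoints if $\mathcal Y$ is finite.*

We write $\mathrm{FNA}^-$ and $\mathrm{FNA}^+$ for the endpoints when $\psi_H=\mathrm{FNA}$. From now on we fix $x$ and usually suppress it.

The data enter through the measures
$$
P_{za}(B)=\mathbb P(A=a,\,Y\in B\mid X=x,Z=z).
$$
Their **envelope** $\overline P_a$ is the smallest measure that is at least $P_{za}$ for almost every $z$. With finitely many arms, its density is the pointwise maximum of their densities. Writing $|\cdot|$ for total mass, compatibility implies $|\overline P_a|\le1$.

Some outcomes place an individual in $H$ whatever the counterfactual:
$$
N_0=\{y\in\mathcal Y:\{y\}\times\mathcal Y\subseteq H\},\qquad
N_1=\{y\in\mathcal Y:\mathcal Y\times\{y\}\subseteq H\}.
$$
For a **threshold** $t\in[-\infty,\infty]$, let
$$
B_0(t)=\{y\in\mathcal Y:\zeta y+\delta\ge t\}\cup N_0,\qquad
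B_1(t)=\{y\in\mathcal Y:\zeta y\prec t\}\cup N_1 .
$$
Then $B_0(t)\times B_1(t)\subseteq H$. Finally, define
$$
\begin{aligned}
u_z(t)&=(\overline P_0-P_{z0})(B_0(t))-P_{z1}(B_1(t)^c), & U_z&=\sup_t u_z(t),\\
v_z(t)&=(\overline P_1-P_{z1})(B_1(t))-P_{z0}(B_0(t)^c), & V_z&=\sup_t v_z(t).
\end{aligned}
$$
The measure $\overline P_0-P_{z0}$ consists of untreated outcomes that other arms reveal but arm $z$ does not. They must belong to people who are treated in arm $z$, and $U_z$ compares them with those people's observed outcomes. The quantity $V_z$ does the same for the untreated.

**Theorem 1 (Any Instrument, Marginal Exogeneity).** *For almost every $x$,*
$$
\ell_{\mathrm M}(x;H)=\mathbb E\big[\max\{U_Z,\,P_{Z1}(N_1)\}+\max\{V_Z,\,P_{Z0}(N_0)\}\ \big|\ X=x\big].
$$

Joint exogeneity requires a single joint law of the potential outcomes to explain all arms. With two arms, the same quantities still give the answer. Let $\underline P_a=P_{0a}\wedge P_{1a}$ be the measure whose density is the minimum of the two densities, and let $n_a=\underline P_a(N_a)$.

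**Theorem 2 (Two Arms, Joint Exogeneity).** *Suppose $Z\in\{0,1\}$ and both arms have positive probability given $X$. For almost every $x$,*
$$
\ell_{\mathrm J}(x;H)=\max\left\{
\begin{array}{ll}
U_0+U_1+n_0, & U_0+V_0+n_0+n_1,\\
V_0+V_1+n_1, & U_1+V_1+n_0+n_1
\end{array}\right\}.
$$

For the lower bound on the FNA, $N_0$ and $N_1$ are empty, and
$$
\begin{aligned}
U_z&=\sup_t\{\overline P_0([t,\infty))-\mathbb P(Y\ge t\mid X=x,Z=z)\},\\
V_z&=\sup_t\{\overline P_1((-\infty,t))-\mathbb P(Y<t\mid X=x,Z=z)\}.
\end{aligned}
$$
The two theorems then read
$$
\mathrm{FNA}^-_{\mathrm M}=\mathbb E\big[\mathbb E[U_Z+V_Z\mid X]\big],\qquad
\mathrm{FNA}^-_{\mathrm J}=\mathbb E\big[\max\{U_1,V_0\}+\max\{U_0,V_1\}\big]. \tag{1}
$$
The two maxima bound the harm to compliers and to defiers, respectively. For the upper bound we apply the theorems to $\{y_1\ge y_0\}$. There $N_0=\{\min\mathcal Y\}$ and $N_1=\{\max\mathcal Y\}$, each being empty if the extremum does not exist.

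**Remark 1 (The Unconfounded Case).** Let $Z=A$ with $0<\mathbb P(A=1\mid X)<1$. Then $U_0=V_1=n_0=n_1=0$, and both theorems give
$$
\ell=U_1=V_0=\sup_t\{P_{00}(B_0(t))-P_{11}(B_1(t)^c)\}.
$$
Together with Lemma 1, this recovers Thms. 2 and 3 of [9]. For example, with binary outcomes and $\mu(X,a)=\mathbb E[Y\mid X,A=a]$, the identified set of the FNA is
$$
\big[\,\mathbb E\max\{\mu(X,0)-\mu(X,1),0\},\ \ \mathbb E\min\{\mu(X,0),1-\mu(X,1)\}\,\big].
$$

We next allow $L$ arms, discarding any with zero probability given $X=x$. A **compliance pattern** $\sigma\in\{0,1\}^L$ lists the treatment that an individual would take in each arm. Give each nonconstant pattern a number $\kappa_\sigma\in\mathbb R$ and a *random* threshold $T_\sigma$ with finitely many values, and set
$$
c_0(\sigma,y)=\Pr(y\in B_0(T_\sigma))-\kappa_\sigma,\qquad
c_1(\sigma,y)=\kappa_\sigma-\Pr(y\notin B_1(T_\sigma)).
$$
For the constant pattern $\mathbf a=(a,\dots,a)$, set $c_a(\mathbf a,y)=1_{N_a}(y)$. Let $\Sigma_a$ be the set of patterns with at least one coordinate equal to $a$. With $p_{za}=dP_{za}/d\overline P_a$, define
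$$
\Lambda_a(y)=\min\Big\{\sum_{\sigma\in\Sigma_a}c_a(\sigma,y)w_\sigma\ :\ w\ge0,\ \sum_{\sigma:\sigma_z=a}w_\sigma=p_{za}(y)\ \text{for all }z\Big\}.
$$
The size of this linear program depends only on $L$.

**Theorem 3 (Any Instrument, Joint Exogeneity).** *For almost every $x$, the following hold.*

*(a) With finitely many arms,*
$$
\ell_{\mathrm J}(x;H)=\sup_{(T_\sigma,\kappa_\sigma)}\ \Big\{\int\Lambda_0\,d\overline P_0+\int\Lambda_1\,d\overline P_1\Big\}. \tag{2}
$$

*(b) For a general instrument, take a refining sequence of finite partitions that generates its Borel sets. Let $\ell_n(x;H)$ be (2) with the cells of the $n$th partition as arms. If $\prec$ is $<$, then $\ell_n(x;H)\uparrow\ell_{\mathrm J}(x;H)$. If $\prec$ is $\le$, then*
$$
\ell_{\mathrm J}(x;H)=\lim_{\epsilon\downarrow0}\lim_{n\to\infty}\ell_n(x;H^\epsilon),\qquad H^\epsilon=\{\zeta(y_1-y_0)<\delta+\epsilon\}.
$$

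Part (a) is a minimax identity. We derive Thm. 2 from it by a rounding argument, which shows that with two arms the thresholds can be deterministic and the multipliers integers.

## 4 The Limits of Closed Forms

We now show that two arms is the exact limit of this simplification. Throughout this section we assume (J) and have no covariates.

Call a bound **elementary** if there is one finite set of rational constants with the following property. For every finite $\mathcal Y$, the bound is obtained from these constants and the probabilities $\mathbb P(Z=z)$ and $P_{za}(\{y\})$ by finitely many additions, subtractions, multiplications, minima, and maxima. The expression may depend on $\mathcal Y$ and have any length. With finitely many arms, the bounds of Thms. 1 and 2 are elementary.

**Theorem 4 (No Elementary Formula).** *For every $L\ge3$, neither $\mathrm{FNA}^-$ nor $\mathrm{FNA}^+$ is elementary.*

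The second obstruction is quantitative. The unconfounded lower bound certifies harm by showing that treatment pushes people below one threshold. The strongest conclusion of this kind from $k$ thresholds, using the entire distribution of the data, is
$$
\mathrm{FNA}^-_k=\sup_{t_1,\dots,t_k}\ \inf_{\mathbb P^*\text{ compatible}}\ \mathbb P^*\big(Y^*(1)<t_i\le Y^*(0)\text{ for some }i\big)\ \le\ \mathrm{FNA}^- .
$$
Let $\Delta(L,k)$ be the supremum of $\mathrm{FNA}^--\mathrm{FNA}^-_k$ over all $L$-arm data distributions consistent with (J), with $\mathcal Y=\mathbb R$.

**Theorem 5 (How Many Thresholds Are Needed).** *We have $\Delta(2,k)=0$ for $k\ge2$. For all $L\ge3$ and $k\ge1$,*
$$
2^{-12}\min\{1,\,2^L/k\}\ \le\ \Delta(L,k)\ \le\ \min\{1,\,2^L/k\}.
$$
*Moreover, for every $k$ there is a three-arm distribution with $\mathrm{FNA}^-=1/(16k)$ and $\mathrm{FNA}^-_k=0$.*

A three-arm experiment can therefore prove that some people are harmed even though no $k$ dichotomizations of the outcome, taken together, show any harm.

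## 5 Connections, Limitations, and Conclusions

**Connections to bounds on individual effects.** The bounds for two known marginals are due to Makarov [13] and Rüschendorf [18]. Fan and Park [6] applied them to treatment effects, and Zhang and Richardson [22] clarified the role of atoms and attainment. Kallus [9] developed the covariate-assisted FNA bounds that we extend, along with robust inference. Under monotone selection, Kim [10] bounds the distribution of effects, and Lu, Ding, and Dasgupta [12] treat compliers with ordinal outcomes.

The closest work is that of Gabriel, Sachs, and Jensen [7]. They solve the ordinal problem with no instrument, which is the case of constant $Z$ in Thm. 1. For two arms, they compute symbolic bounds separately for each number of levels up to seven. Already with three levels, their expression for $1-\mathrm{FNA}^-$ is a minimum of 19 terms. Thm. 2 gives one formula for all ordinal and continuous outcomes, with covariates.

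**Connections to instrumental variables.** Compliance-pattern linear programs go back to Balke and Pearl [1], and $|\overline P_a|\le1$ is Pearl's instrumental inequality [16]. The use of envelopes follows Manski [14] and Kitagawa [11], who compares (M) and (J) for the marginal distributions. Binary outcomes are treated in [15, 17]. Under (J), the compatible joint laws have been characterized by systems of inequalities [2, 20], so the bounds for finite supports can be computed by linear programming. In that case Thm. 3(a) is a form of linear programming duality.

Boushehrian et al. [5] show that sharp bounds on the average effect need exponentially many linear terms. A count of terms does not exclude a short formula with nested maxima, such as ours in Thm. 2. Thm. 4 excludes elementary formulas of any length. The rounding device in our proof of Thm. 2, which uses a single uniform variable, is borrowed from combinatorial optimization [4].

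**Limitations and Extensions.** We study identification with a binary treatment. We do not develop inference, for which the methods of [8, 9] are natural starting points. Under (J), infinitely many arms are handled only as a limit. The constant in Thm. 5 is not optimized.

**Conclusions.** Sharp bounds on harm do not require unconfounded treatment or monotone compliance. They have closed forms for every marginally exogenous instrument and every two-arm experiment. With three or more randomized arms an exact formula remains available, but no fixed number of thresholds captures what the data reveal.

# Supplementary Materials

## A Proofs for Sec. 3

### A.1 Preliminaries

Besides the Prokhorov and portmanteau theorems [21], we use two standard results.

*Selection* [3, Props. 7.47 and 7.50]. Let $D$ be a Borel subset of a product of two Polish spaces, and let $f:D\to\mathbb R$ be bounded and Borel. Then $s\mapsto\inf\{f(s,t):(s,t)\in D\}$ is universally measurable on the projection of $D$. For each $\epsilon>0$, there is a universally measurable selector that is optimal wherever the infimum is attained and $\epsilon$-optimal elsewhere. Under any fixed law of $s$, it agrees almost everywhere with a Borel map.

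*Minimax* [19]. If $W$ and $C$ are convex subsets of topological vector spaces, $W$ is compact, and $f$ is affine and continuous in each argument, then $\min_W\sup_Cf=\sup_C\min_Wf$.

*Existence of envelopes.* Consider the finite measures that are at least $P_{za}$ for almost every $z$. The law of $Y^*(a)$ under any $\gamma\in\Gamma(x)$ is one of them. The family is closed under countable infima, so it has a member of least mass. Its infimum with any other member cannot have smaller mass, so it lies below every member. This is $\overline P_a$, and $|\overline P_a|\le1$.

*Extreme outcomes.* Put $r_0(y)=\zeta y+\delta$ and $r_1(y)=\zeta y$, so that $H=\{r_1(y_1)\prec r_0(y_0)\}$. Choose $y_{0,n}\in\mathcal Y$ such that $r_0(y_{0,n})$ is nonincreasing and is eventually at most $r_0(y)$ for each $y\in\mathcal Y$. Choose $y_{1,n}\in\mathcal Y$ such that $r_1(y_{1,n})$ is nondecreasing and is eventually at least each $r_1(y)$. Then
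$$
N_{1,n}:=\{y:(y_{0,n},y)\in H\}\downarrow N_1,\qquad
N_{0,n}:=\{y:(y,y_{1,n})\in H\}\downarrow N_0. \tag{3}
$$

The next lemma is the classical bound of [13, 18]. We include a proof that covers atoms and both choices of $\prec$.

**Lemma 2.** *If $\alpha,\beta$ are finite measures on $\mathcal Y$ of equal mass, the infimum of $\gamma(H)$ over their couplings is*
$$
\lambda=\sup_t\{\alpha(B_0(t))-\beta(B_1(t)^c)\}.
$$

*Proof.* Since $B_0(t)\times B_1(t)\subseteq H$, every coupling has $\gamma(H)\ge\lambda$.

For the converse, the case of zero mass is trivial, so normalize the mass to one. Taking $t=\infty$ shows $\lambda\ge0$, and we may assume $\lambda<1$. Fix $s\in(\lambda,1)$. Let $Q_0,Q_1$ be the quantile functions of $r_0$ under $\alpha$ and $r_1$ under $\beta$. For $\theta$ uniform on $(0,1)$, couple the outcomes so that $r_0=Q_0(\theta)$ and $r_1=Q_1((\theta+s)\bmod1)$.

Suppose $\theta<1-s$ and $Q_1(\theta+s)\prec t:=Q_0(\theta)$. Then $\alpha(B_0(t))\ge1-\theta$ and $\beta(B_1(t))\ge\theta+s$. This gives $\lambda\ge s$, a contradiction. Hence $\gamma(H)\le s$. Let $s\downarrow\lambda$. ∎

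### A.2 Proof of Lemma 1

Since the law of $(X,Z)$ is fixed, (M) and (J) are linear constraints on $\mathbb P^*$. The compatible laws thus form a convex set, and $\mathcal S(H)$ is an interval.

A law with the correct $X$-marginal is compatible exactly when its conditional law lies in $\Gamma(x)$ for almost every $x$. The set $\{(x,\gamma):\gamma\in\Gamma(x)\}$ is Borel, since it is defined by countably many identities between Borel functions. The map $(x,\gamma)\mapsto\gamma(H_x)$ is also Borel. Selection gives $\inf\mathcal S(H)=\mathbb E[\ell(X;H)]$, and taking complements gives the other endpoint.

If $\mathcal Y$ is finite, then $\Gamma(x)$ is tight and weakly closed, and $\gamma\mapsto\gamma(H_x)$ is continuous. The conditional infima are attained, so selection attains both endpoints. ∎

### A.3 Proof of Thm. 1

Take $\gamma\in\Gamma(x)$ and let $\nu_a\ge\overline P_a$ be the law of $Y^*(a)$. By (M), on the event $A=1$ in arm $z$, the outcomes $Y^*(0)$ and $Y^*(1)$ have measures $\nu_0-P_{z0}$ and $P_{z1}$. Lemma 2 and the definition of $N_1$ give
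$$
\gamma(H,\,A=1\mid Z=z)\ge\max\{U_z,P_{z1}(N_1)\}.
$$
For measures of equal mass, $\alpha(B_0)-\beta(B_1^c)=\beta(B_1)-\alpha(B_0^c)$. The same argument therefore gives
$$
\gamma(H,\,A=0\mid Z=z)\ge\max\{V_z,P_{z0}(N_0)\}.
$$
Adding and integrating proves that the formula is a lower bound.

For sharpness, form the probability measure $\nu_{a,n}$ by adding mass $1-|\overline P_a|$ at $y_{a,n}$ to $\overline P_a$. For almost every $z$, the measure $\nu_{0,n}-P_{z0}$ is nonnegative and has the same mass as $P_{z1}$. Apply Lemma 2 to this pair.

- If $y_{0,n}\notin B_0(t)$, the expression in that lemma equals $u_z(t)$.
- If $y_{0,n}\in B_0(t)$, then $B_1(t)\subseteq N_{1,n}$. The expression is then at most $P_{z1}(B_1(t))\le P_{z1}(N_{1,n})$.

So some coupling gives $H$ mass at most $\max\{U_z,P_{z1}(N_{1,n})\}+1/n$. Assign it to the treated in arm $z$. Symmetrically, assign to the untreated a coupling of $P_{z0}$ and $\nu_{1,n}-P_{z1}$ that gives $H$ mass at most $\max\{V_z,P_{z0}(N_{0,n})\}+1/n$. Selection makes these choices measurable in $z$.

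The resulting law reproduces the data. It satisfies (M), because $Y^*(a)$ has law $\nu_{a,n}$ in almost every arm. Let $n\to\infty$, using (3) and dominated convergence. ∎

### A.4 Proof of Thm. 2

We use Thm. 3(a), which is proved independently in A.5.

*Step 1: the objective.* The nonconstant patterns are the compliers $C=(0,1)$ and the defiers $D=(1,0)$. In the program defining $\Lambda_a$, the only free variable is $w_{\mathbf a}\in[0,\min\{p_{0a},p_{1a}\}]$. Hence
$$
\begin{aligned}
\Lambda_0&=c_0(C,\cdot)p_{00}+c_0(D,\cdot)p_{10}-\big(c_0(C,\cdot)+c_0(D,\cdot)-1_{N_0}\big)^+\min\{p_{00},p_{10}\},\\
\Lambda_1&=c_1(C,\cdot)p_{11}+c_1(D,\cdot)p_{01}-\big(c_1(C,\cdot)+c_1(D,\cdot)-1_{N_1}\big)^+\min\{p_{01},p_{11}\}.
\end{aligned}
$$
Let $b=|P_{11}|-|P_{00}|=|P_{01}|-|P_{10}|$. For thresholds $s,t$ and a real number $\kappa$, define
$$
\begin{aligned}
G&=P_{00}(B_0(s))-P_{11}(B_1(s)^c)+P_{10}(B_0(t))-P_{01}(B_1(t)^c)+\kappa b,\\
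g_0&=1_{B_0(s)}+1_{B_0(t)}-1_{N_0}-\kappa,\\
g_1&=\kappa-1_{B_1(s)^c}-1_{B_1(t)^c}-1_{N_1},\\
\Phi(s,t,\kappa)&=G-\textstyle\sum_a\int g_a^+\,d\underline P_a .
\end{aligned}
$$
With $s=T_C$, $t=T_D$, and $\kappa=\kappa_C+\kappa_D$, the objective in (2) is
$$
\mathrm E\,G-\sum_a\int(\mathrm E\,g_a)^+\,d\underline P_a, \tag{4}
$$
where $\mathrm E$ averages over the thresholds. This value is unchanged if we change the coupling of $T_C$ and $T_D$, or replace $\kappa$ by a random variable with mean $\kappa$.

*Step 2: rounding.* Let $\theta$ be uniform on $(0,1)$, and put
$$
K=\lceil\kappa-\theta\rceil,\qquad \theta'=\kappa+1-\theta-K .
$$
Then $\theta'$ is uniform on the unit interval, and consequently $\mathrm EK=\kappa$. Let $s$ be the $\theta$-quantile of $T_C$, let $t$ be the $\theta'$-quantile of $T_D$, and use $K$ in place of $\kappa$.

Fix $y$, and let $\rho=\Pr(y\in B_0(T_C))$ and $\rho'=\Pr(y\in B_0(T_D))$. Because $B_0(\cdot)$ is decreasing, almost surely
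$$
1_{B_0(s)}(y)+1_{B_0(t)}(y)-K
=\lceil\rho-\theta\rceil+\lceil\rho'-\theta'\rceil-K
=\lceil\rho-\theta\rceil+\lceil\rho'-\kappa-1+\theta\rceil .
$$
The two arguments on the right have a sum that does not depend on $\theta$. The right side is therefore an integer in a fixed half-open interval of length two. Thus $g_0(y)$ takes at most two consecutive integer values, and cannot take both signs.

The same holds for $-g_1(y)$, because $B_1(\cdot)^c$ is also decreasing. Hence $(\mathrm Eg_a)^+=\mathrm E[g_a^+]$, and (4) equals $\mathrm E\,\Phi(s,t,K)$. Since deterministic thresholds are allowed in (2), we conclude that
$$
\ell_{\mathrm J}=\sup_{s,t}\ \sup_{j\in\mathbb Z}\ \Phi(s,t,j).
$$

*Step 3: three integers suffice.* We use $N_a\subseteq B_a(\cdot)$ and $\underline P_a+\overline P_a=P_{0a}+P_{1a}$. For $j\ge2$ we have $g_0\le0\le g_1$, so
$$
\Phi(s,t,j+1)-\Phi(s,t,j)=b-|\underline P_1|=|\overline P_1|-1\le0 .
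$$
For $j\le0$ we have $g_1\le0\le g_0$, so
$$
\Phi(s,t,j-1)-\Phi(s,t,j)=-b-|\underline P_0|=|\overline P_0|-1\le0 .
$$
Only $j\in\{0,1,2\}$ remain. Direct substitution gives
$$
\Phi(s,t,0)=u_1(s)+u_0(t)+n_0,\qquad \Phi(s,t,2)=v_0(s)+v_1(t)+n_1 .
$$
For $j=1$, we have $g_a^+=1_{B_a(s)\cap B_a(t)}-1_{N_a}$. Replacing the two intersections by $B_0(t)$ and $B_1(s)$ gives
$$
\Phi(s,t,1)\ge v_0(s)+u_0(t)+n_0+n_1,
$$
with equality if $s\le t$. Replacing them by $B_0(s)$ and $B_1(t)$ gives
$$
\Phi(s,t,1)\ge u_1(s)+v_1(t)+n_0+n_1,
$$
with equality if $s\ge t$. So $\Phi(s,t,1)$ is the larger of these two expressions. Taking suprema over $s$ and $t$ yields the four terms of the theorem. ∎

### A.5 Proof of Thm. 3

*Part (a).* Call a law of $(\sigma,Y^*(0),Y^*(1))$ a **population**. It **reproduces the data** if, for each $z$, the pair $(\sigma_z,Y^*(\sigma_z))$ has the observed law of $(A,Y)$ in arm $z$.

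Such a population yields an element of $\Gamma(x)$: draw $Z$ independently and set $A=\sigma_Z$. Conversely, take $\gamma\in\Gamma(x)$. Draw the potential outcomes from $\gamma$, and then draw each $\sigma_z$ from $\gamma(A\in\cdot\mid Z=z,Y^*(0),Y^*(1))$. By (J), this population reproduces the data. We may therefore minimize over populations.

For $\sigma\in\Sigma_a$, let $\alpha_{a\sigma}$ be the measure of $Y^*(a)$ on the event that the pattern is $\sigma$. These measures satisfy
$$
\sum_{\sigma:\sigma_z=a}\alpha_{a\sigma}=P_{za}\quad\text{for all }z,a. \tag{5}
$$
They are also *balanced*: $|\alpha_{0\sigma}|=|\alpha_{1\sigma}|$ for each nonconstant $\sigma$.

Every nonnegative balanced solution of (5) comes from a population that reproduces the data. We may couple $\alpha_{0\sigma}$ and $\alpha_{1\sigma}$ arbitrarily, and choose the unobserved outcome of each constant pattern arbitrarily. By Lemma 2 and (3), the infimum of the probability of $H$ over these choices is
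$$
\sum_a\alpha_{a\mathbf a}(N_a)+\sum_{\sigma\text{ nonconstant}}\ \sup_t\{\alpha_{0\sigma}(B_0(t))-\alpha_{1\sigma}(B_1(t)^c)\}. \tag{6}
$$

Let $W$ be the set of all nonnegative solutions of (5), balanced or not. Let $\mathcal C$ be the set of cost arrays $c$ generated by all choices of $(T_\sigma,\kappa_\sigma)$, and put
$$
\langle c,\alpha\rangle=\sum_a\sum_{\sigma\in\Sigma_a}\int c_a(\sigma,y)\,d\alpha_{a\sigma}(y).
$$
If $\alpha$ is balanced, then $\sup_{c}\langle c,\alpha\rangle$ equals (6). Otherwise the multipliers make it $+\infty$. Thus $\ell_{\mathrm J}=\inf_W\sup_{\mathcal C}\langle c,\alpha\rangle$.

The densities $d\alpha_{a\sigma}/d\overline P_a$ lie in $[0,1]$. So $W$ is a closed, bounded, convex subset of a finite product of $L^2$ spaces, and is weakly compact. The set $\mathcal C$ is convex, since threshold distributions can be mixed. The minimax theorem lets us exchange the infimum and supremum.

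For fixed $c$, the constraints (5) act separately at each $y$. A measurable pointwise minimizer is given by the first optimal basic solution, in a fixed ordering of the finitely many bases. Therefore $\min_W\langle c,\alpha\rangle=\sum_a\int\Lambda_a\,d\overline P_a$, which proves (2).

*Part (b).* Suppose first that $\prec$ is $<$. The case $\zeta=0$ is trivial, and otherwise we rescale the outcomes so that $\zeta=1$. Let $Z_n$ be the cell of the $n$th partition that contains $Z$. Coarsening an instrument preserves (J), so $\ell_n\le\ell_{n+1}\le\ell_{\mathrm J}$.

Take a law $\gamma_n$ that is compatible for $Z_n$ and has $\gamma_n(H)\le\ell_n+1/n$. Extend it by drawing $Z$ from its observed conditional law given $(Z_n,A,Y)$. Then $(Z,A,Y)$ has the observed law. Regard the outcomes as lying in the closure of $\mathcal Y$ in $[-\infty,\infty]$. The sequence $\gamma_n$ is tight. Let $\gamma$ be a subsequential weak limit. It induces the observed law, by continuity of the observation map.

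Let $F$ be a cell of any partition and $h$ a bounded continuous function of $(y_0,y_1)$. For all large $n$,
$$
\int1_F(z)\,h\,d\gamma_n=\mathbb P(Z\in F\mid X=x)\int h\,d\gamma_n .
$$
All these laws have the same $Z$-marginal. Approximating $1_F$ in $L^1$ of that marginal by bounded continuous functions shows that the identity passes to the limit. The cells, with the empty set, form a generating $\pi$-system, so $\gamma$ satisfies (J). Since $\{y_1<y_0+\delta\}$ is open, its $\gamma$-probability is at most $\lim\ell_n$.

It remains to remove infinite outcomes. Almost surely, such an outcome is unobserved and the other outcome is finite.

- If $y_0=+\infty$ or $y_1=-\infty$, the pair is already in the event. Replace the infinite value by a fixed point of $\mathcal Y$.
- If $y_0=-\infty$ or $y_1=+\infty$, then $\mathcal Y$ is unbounded in that direction. Replace the infinite value by the first $y_{0,n}$ or $y_{1,n}$, respectively, that puts the pair outside $H$.

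These replacements depend only on $(y_0,y_1)$. They preserve (J) and the data, and do not increase the probability of the event. Hence $\ell_{\mathrm J}\le\lim\ell_n$.

If $\prec$ is $\le$, then $\gamma(H^\epsilon)\downarrow\gamma(H)$ for every $\gamma$. Exchanging the infima over $\epsilon$ and $\gamma$ reduces the claim to the strict case. ∎

## B Proofs for Sec. 4

### B.1 A Three-Arm Experiment

Fix an integer $m\ge1$ and numbers $q\in[0,m]$ and $e\ge0$. The following table gives unnormalized data, with $j=1,\dots,m$. Each arm has total mass $4m+e$. The last three columns give scores used below, where $h_j=m+1-j$. A dash marks a cell that is always empty.

| $(A,Y)$ | Mass, arm 1 | Mass, arm 2 | Mass, arm 3 | Score, arm 1 | Score, arm 2 | Score, arm 3 |
|---|---|---|---|---|---|---|
| $(0,2j-1)$ | $1$ | $1$ | $0$ | $0$ | $-h_j$ | – |
| $(0,2j)$ | $1$ | $1$ | $1$ | $-1$ | $1-h_j$ | $0$ |
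| $(1,2j-1)$ | $1$ | $0$ | $1$ | $0$ | – | $h_j$ |
| $(1,2j)$ | $0$ | $0$ | $1$ | – | – | $h_j$ |
| $(1,2m+1)$ | $m-q$ | $2m-q$ | $m-q$ | $-1$ | $1$ | $-1$ |
| $(1,2m+2)$ | $q+e$ | $q+e$ | $q+e$ | $0$ | $0$ | $0$ |

For $\beta\in[0,1]^m$ with $\sum_j\beta_j=q$, define an unnormalized population $\Pi_\beta$. It has mass $e$ on pattern $111$ with outcomes $(1,2m+2)$, together with the following eight groups for each $j$.

| $\sigma$ | $Y^*(0)$ | $Y^*(1)$ | Mass |
|---|---|---|---|
| $101$ | $2j$ | $2j-1$ | $\beta_j$ |
| $010$ | $2j$ | $2m+1$ | $\beta_j$ |
| $001$ | $2j$ | $2j$ | $1-\beta_j$ |
| $110$ | $2j$ | $2m+1$ | $1-\beta_j$ |
| $001$ | $2j-1$ | $2j$ | $\beta_j$ |
| $111$ | $2j-1$ | $2m+2$ | $\beta_j$ |
| $101$ | $2j-1$ | $2j-1$ | $1-\beta_j$ |
| $011$ | $2j-1$ | $2m+1$ | $1-\beta_j$ |

Summing the rows shows that every $\Pi_\beta$ reproduces the data. Only the first row is harmed, and it crosses only thresholds in $(2j-1,2j]$.

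Define one more population, $\Pi_\circ$. Start from $\beta_j=q/m$ for all $j$. In the first row, change $Y^*(1)$ to $2j+1$ for $j<m$ and to $1$ for $j=m$. This permutes outcomes among groups with the same pattern and mass, so the data are unchanged. The harmed mass is now $q/m$. All the populations $\Pi_\beta$ and $\Pi_\circ$ have the same marginal measures of $Y^*(0)$ and of $Y^*(1)$.

**Lemma 3.** *In every population that reproduces these data, the harmed individuals with nonconstant patterns have mass at least $q/m$.*

*Proof.* Each individual occupies one cell in each arm, and almost surely these cells have positive mass. Let $S$ be the sum of the individual's three scores. The data determine its integral:
$$
\big[-m-(m-q)\big]+\Big[\sum_j(1-2h_j)+2m-q\Big]+\Big[2\sum_jh_j-(m-q)\Big]=q .
$$
It suffices to show that $S\le m$ for harmed individuals with nonconstant patterns, and $S\le0$ for everyone else. The score in arm 1 is never positive. Write $(y_0,y_1)$ for the potential outcomes and consider the four values of $(\sigma_2,\sigma_3)$.

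- $(0,0)$: All three scores are nonpositive.
- $(1,1)$: Arm 2 forces $y_1>2m$, so the scores in arms 2 and 3 cancel.
- $(1,0)$: Arm 3 forces $y_0$ to be even and scores zero. Arm 2 scores $1$ if $y_1=2m+1$ and zero otherwise. In the former case, arm 1 scores $-1$ for either value of $\sigma_1$.
- $(0,1)$: If $y_1>2m$, all scores are nonpositive. Otherwise, the scores in arms 2 and 3 sum to $\lfloor y_0/2\rfloor+1-\lceil y_1/2\rceil\le m$. For $y_1\ge y_0$, this is positive only when $y_0=y_1$ is even, and then it equals $1$. In that case $\sigma_1=0$, since the cell $(1,y_1)$ is empty in arm 1. So arm 1 scores $-1$.

Constant patterns fall under the first two cases, which completes the proof. ∎

### B.2 Proof of Thm. 4

Suppose a bound is elementary, and let $d$ be a common denominator of its constants. Whenever all input probabilities are dyadic rationals, its value lies in the ring $\mathbb Z[1/(2d)]$.

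Choose a prime $m$ that does not divide $2d$, and an integer $r$ with $2^r\ge4m$. In B.1 take $q=1$ and $e=2^r-4m$, and divide all masses by $2^r$. If $L>3$, repeat the third arm. Give the arms positive dyadic probabilities. All inputs are then dyadic. Lemma 3 and $\Pi_\circ$ show that, on $\mathcal Y=\{1,\dots,2m+2\}$,
$$
\mathrm{FNA}^-=\frac1{m2^r}\notin\mathbb Z[1/(2d)].
$$
So $\mathrm{FNA}^-$ is not elementary.

For the upper bound, relabel each untreated outcome $y$ as $-2y$ and each treated outcome $y$ as $-2y-1$. Let $\mathcal Y$ be the set of resulting values. An individual with a nonconstant pattern has both outcomes in observed cells, and is unharmed under the new labels exactly when harmed under the old ones. By Lemma 3, the unharmed fraction is at least $1/(m2^r)$. The relabeled $\Pi_\circ$ attains this value. Thus $\mathrm{FNA}^+=1-1/(m2^r)$, which also lies outside the ring. ∎

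### B.3 Proof of Thm. 5

Say that an individual *crosses* $t$ if $Y^*(1)<t\le Y^*(0)$.

*Two arms.* In any population that reproduces the data, (5) gives
$$
P_{00}-\underline P_0\le\alpha_{0C}\le P_{00},\qquad P_{11}-\underline P_1\le\alpha_{1C}\le P_{11}.
$$
The mass of compliers who cross $s$ is therefore at least
$$
\alpha_{0C}(B_0(s))-\alpha_{1C}(B_1(s)^c)=\alpha_{1C}(B_1(s))-\alpha_{0C}(B_0(s)^c)\ge\max\{u_1(s),v_0(s)\}.
$$
Likewise, the mass of defiers who cross $t$ is at least $\max\{u_0(t),v_1(t)\}$. Adding, taking suprema, and using (1) gives $\mathrm{FNA}^-_2\ge\mathrm{FNA}^-$.

*Upper bound.* Since $|\overline P_0|\le1$, we can choose quantiles $-\infty=t_0<t_1\le\dots\le t_k<t_{k+1}=\infty$ such that each open interval $(t_{i-1},t_i)$ has $\overline P_0$-mass at most $1/(k+1)$. Take any population that reproduces the data. Let $\eta_\sigma$ be the mass of individuals with pattern $\sigma$ who cross one of $t_1,\dots,t_k$.

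For nonconstant $\sigma$ we have $\alpha_{0\sigma}\le\overline P_0$. Hence, for $t\in(t_{i-1},t_i]$,
$$
\alpha_{0\sigma}([t,\infty))-\alpha_{1\sigma}([t,\infty))
\le\alpha_{0\sigma}([t_i,\infty))-\alpha_{1\sigma}([t_i,\infty))+\frac1{k+1}
\le\eta_\sigma+\frac1{k+1}.
$$
At $t=-\infty$ the left side is zero. By (6), $\mathrm{FNA}^-\le\sum_\sigma\eta_\sigma+(2^L-2)/(k+1)$. Taking the infimum over populations gives $\Delta(L,k)\le2^L/k$. The bound $\Delta(L,k)\le1$ is trivial.

*Lower bound for $L=3,4$.* In B.1 take $m=2k$, $q=k$, and $e=0$, and normalize. Lemma 3 and $\Pi_\circ$ give $\mathrm{FNA}^-=1/(16k)$. Any $k$ thresholds miss at least $k$ of the intervals $(2j-1,2j]$. Set $\beta_j=1$ for $k$ such indices and $\beta_j=0$ otherwise. Nobody in $\Pi_\beta$ crosses a threshold, so $\mathrm{FNA}^-_k=0$. This proves the last assertion of the theorem and the lower bound for $L=3$. Repeating an arm handles $L=4$.

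*Lower bound for $L\ge5$.* Let $R=2^{L-5}$, and let $m$ be the least even integer that is at least $4k/R$. Take $R$ equally weighted copies of B.1 with $q=m/2$ and $e=0$. Call them blocks, and shift the outcomes of block $i\in\{0,\dots,R-1\}$ by $(2m+2)i$. Define the arms as follows.

- Arms 1 to 3 operate as before within each block.
- Arm 4 treats nobody, and arm 5 treats everybody.
- For $1\le r\le L-5$, arm $5+r$ treats exactly the blocks whose $r$th binary digit is 1.

The populations $\Pi_\beta$ and $\Pi_\circ$ have the same outcome marginals. We may therefore choose among them separately in each block without changing the data.

Consider any population that reproduces these data. By arms 4 and 5, $Y^*(a)$ lies in a block $I_a$ that is uniformly distributed. By arm $5+r$, the event $\{\sigma_{5+r}=a\}$ is almost surely contained in the event that digit $r$ of $I_a$ equals $a$. Both events have probability $1/2$, so they coincide almost surely. Thus digit $r$ of both $I_0$ and $I_1$ equals $\sigma_{5+r}$, and $I_0=I_1$ almost surely. Lemma 3 now applies within each block and gives
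$$
\mathrm{FNA}^-\ge\frac{q/m}{4m}=\frac1{8m}.
$$

Fix any $k$ thresholds. Call a block crowded if more than $m/2$ of its shifted intervals $(2j-1,2j]$ contain a threshold. At most $2k/m\le R/2$ blocks are crowded. Use $\Pi_\circ$ in those blocks. In every other block, use $\Pi_\beta$ with $\beta_j=1$ on $m/2$ intervals that contain no threshold. Only harmed individuals in crowded blocks can cross a threshold, and their total probability is at most $1/(16m)$. Hence $\mathrm{FNA}^-_k\le1/(16m)$.

Finally, $m\le4k/R+2\le6\max\{1,k/R\}$, so
$$
\Delta(L,k)\ge\frac1{16m}\ge\frac{\min\{1,R/k\}}{96}\ge2^{-12}\min\{1,2^L/k\}.\qquad∎
$$
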